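\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}

\title[Roots and the Prym--Green conjecture]{Limit roots and the Prym--Green conjecture in even genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the boundary of the moduli space of $r$th roots of the trivial bundle to study syzygies of paracanonical curves of even genus $g$. We show that the Prym--Green conjecture holds in genus $g$ at every level $r\ge 3$ as soon as one elliptic normal curve with $g-1$ secant lines has fewer than $g-1$ unexpected syzygies. For these curves the conjecture becomes the semistability of a vector bundle on an elliptic curve, built from $g-1$ alternating forms. We prove this semistability, in every even genus, when the forms are general. We do not prove it for the forms given by secant lines, so the conjecture itself remains open. We reduce it to the non-vanishing, at one point, of an explicit holomorphic function which we show is not identically zero.
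\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the complex numbers, the points of exact order $r$ in the universal jacobian form an irreducible finite cover $\ca R_{g,r}$ of $\ca M_g$. A point $(C,\eta)$ of this cover determines the \emph{paracanonical} line bundle $L=\omega_C\otimes\eta$, whose syzygies give effective divisors used to study the birational geometry of $\ca R_{g,r}$. The Prym--Green conjecture \cite{FL,CEFS} predicts these syzygies for a general point. In even genus $g=2p\ge 6$ it is the assertion that
\[
b(C,L):=\dim K_{p-3,2}(C,L)
\]
vanishes. At level $2$ this is false for $g=8$ \cite{CFVV} and $g=16$ \cite{Truong}. At levels $r\ge3$ no exceptions are expected \cite{FK17}.

We will not prove this expectation. We prove two theorems towards it, each valid in every even genus, and say exactly what separates them from the conjecture.

The first removes the dependence on the level. By a \emph{secant curve} we mean a nodal curve $Y$, made from an elliptic curve $E$ by attaching $g-1$ copies of $\bb P^1$ at two points each, together with a line bundle $L_Y$ of degree $g-1$ on $E$ and degree $1$ on the other components. Its image in $\bb P^{g-2}$ is an elliptic normal curve with $g-1$ secant lines. No torsion condition is imposed on $L_Y$.

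\begin{theorem}\label{thm:levels}
Let $(Y,L_Y)$ be any secant curve of even genus $g\ge6$. For every $r\ge3$, a general $(C,\eta)\in\ca R_{g,r}$ satisfies
\[
b(C,\omega_C\otimes\eta)\le (g-1)\left\lfloor \frac{b(Y,L_Y)}{g-1}\right\rfloor .
\]
In particular, if one secant curve has $b(Y,L_Y)<g-1$, then the Prym--Green conjecture holds in genus $g$ at all levels $r\ge3$.
\end{theorem}

We verify the hypothesis for $g=6$ and $g=8$ in Corollary~\ref{cor:small}, so level $2$ is the only exception in genus $8$. For comparison, the following was known.
\begin{enumerate}
\item In odd genus the conjecture holds at all levels, by work of Farkas and Kemeny \cite{FK16,FK17,FK18}. They also prove a weaker statement in even genus.
\item In even genus $g\le18$, Chiodo, Eisenbud, Farkas and Schreyer \cite{CEFS} checked it by computer for small levels, apart from the two exceptions above.
\item At level $2$, Payne and Willwacher \cite{PW} checked it by computer for even $20\le g\le30$.
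\end{enumerate}
The computations in (2) and (3) use rational nodal curves carrying a line bundle of the chosen order, so each level needs its own computation. Those curves are not secant curves, and Theorem~\ref{thm:levels} does not apply to them.

The syzygies of a secant curve are the sections of a vector bundle on $B=\Pic^p(E)$. Let $\ca V$ be a stable bundle on $B$ of rank $p$ and degree $-1$. Given line bundles $\ca K_j$ of degree $0$ and maps $w_j\colon\ca K_j\to\bigwedge^2\ca V^\vee$, for $1\le j\le g-1$, the \emph{Koszul bundle} $\ca Z$ is the kernel of the Koszul differential
\[
\bigoplus_j\ca K_j\otimes\Sym^{p-3}\ca V^\vee\longrightarrow\ca V^\vee\otimes\Sym^{p-2}\ca V^\vee .
\]
A secant line through $x_j$ and $y_j$ gives the form $w_j=\ev_{x_j}\wedge\ev_{y_j}$. We will see that the general secant curve has $b=0$ exactly when its Koszul bundle is semistable. Our second theorem is the corresponding statement for general forms.

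\begin{theorem}\label{thm:general}
Let $p\ge3$. For all but finitely many elliptic curves $B$, and for general $\ca K_j$ and general $w_j$, the Koszul bundle $\ca Z$ is semistable of rank $2\binom{2p-4}{p-3}$ and slope $-1$.
\end{theorem}

\begin{remark}
For fixed $\ca K_j$ the maps $w_j$ form a vector space of dimension $p-1$, whereas the secant lines give only a one-parameter family up to scaling. This is why the two theorems together do not prove the conjecture.
\end{remark}

The proof of Theorem~\ref{thm:general} uses a family of Koszul bundles depending on a parameter $t$, and one member of that family does come from secant lines. This gives our last result, in which $\Delta_{q,\lambda,s}$ is the determinant written out in Definition~\ref{def:Delta}.

\begin{theorem}\label{thm:det}
Fix an even $g\ge6$ and $q,\lambda\in\bb C^\times$ with $q$ not a root of unity. For every sufficiently small $s\neq0$, the function $\Delta_{q,\lambda,s}(t)$ is holomorphic on $|t|<1$ and non-zero at $t=0$. If $\Delta_{q,\lambda,s}(s^{g-1})\ne0$ for one such $(q,\lambda,s)$, then the Prym--Green conjecture holds in genus $g$ at all levels $r\ge3$.
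\end{theorem}

\subsection{Strategy of proof}
We first express $b(Y,L_Y)$ as $h^0(\ca Z\otimes M)$, where $M\in\Pic^1(B)$ corresponds to $L_Y|_E$. Since $B$ is an elliptic curve, this number exceeds its minimum for at most $\rk\ca Z<2^{g-2}$ choices of $M$. When $r\ge3$, each line of $Y$ admits at least two choices of slopes for an $r$-torsion point of the tropical jacobian. This produces $2^{g-2}$ limits of points of order $r$, with distinct $M$, so one of them attains the minimum. A symmetry argument shows that the minimum is divisible by $g-1$, and Theorem~\ref{thm:levels} follows.

For Theorem~\ref{thm:general} we fix $2p$ alternating forms spanning a representation of a Heisenberg group, and let a hyperplane in their span move along an elliptic normal curve. As that curve degenerates, the relevant matrix becomes block diagonal. Each block is invertible by the vanishing theorem for Koszul modules. Theorem~\ref{thm:det} then follows from a product formula for theta functions.

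\subsection{Attribution}
The limit roots we use are those of Caporaso, Casagrande and Cornalba \cite{CCC}. We construct them from piecewise linear functions, following the description of logarithmic roots by Holmes and Orecchia \cite{HO}. Computing syzygies on symmetric products goes back to Voisin \cite{Voisin} and Ein--Lazarsfeld \cite{EL}, and is applied to paracanonical curves in \cite{Truong}. The vanishing theorem for Koszul modules, its proof on the Grassmannian (which we repeat in Lemma~\ref{lem:corank}), and its use with a Wronskian are due to Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW,AFPRW2}. Degenerating to unions with secant lines is a classical technique.

\section{Background}

We work over $\bb C$, and fix throughout
\[
p\ge3,\qquad g=2p,\qquad n=2p-1,\qquad u=\binom{2p-4}{p-3}.
\]

\subsection{Koszul cohomology}\label{sec:koszul}
Let $C$ be a connected nodal curve of arithmetic genus $g$, and $L$ an ample, globally generated line bundle of degree $2g-2$ with $H^1(L)=0$. Put $H=H^0(L)$, of dimension $n$, and let $M_L$ be the kernel of $H\otimes\ca O_C\to L$. Then $K_{p-3,2}(C,L)=H^1(\bigwedge^{p-2}M_L\otimes L)$; see \cite{Green}, or \cite[Lemma 2.1]{Truong}. Since $M_L$ has rank $2p-2$ and determinant $L^{-1}$, this is Serre dual to $H^0(\bigwedge^pM_L\otimes\omega_C)$. Thus
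\begin{equation}\label{eq:b}
b(C,L)=\dim\ker\Big(\textstyle\bigwedge^pH\otimes H^0(\omega_C)\to\bigwedge^{p-1}H\otimes H^0(\omega_C\otimes L)\Big).
\end{equation}
The hypotheses on $L$ are open in families, and the spaces in \eqref{eq:b} then form vector bundles. So $b$ is upper semicontinuous.

\subsection{Bundles on an elliptic curve}
We refer to \cite{Atiyah} for the following facts. On a curve $B$ of genus one, every vector bundle is a direct sum of semistable bundles. A semistable bundle has no $H^0$ if its slope is negative, has no $H^1$ if its slope is positive, and is globally generated if its slope exceeds $1$. If its slope is zero it is an iterated extension of line bundles of degree zero. Tensor products and Schur functors preserve semistability, and semistability can be tested after an isogeny.

Write $\ca F^+$ for the largest step in the Harder--Narasimhan filtration of $\ca F$ all of whose slopes exceed $-1$. The facts above immediately give the next lemma.

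\begin{lemma}\label{lem:atiyah}
For $M\in\Pic^1(B)$ we have $h^0(\ca F\otimes M)\ge\deg(\ca F^+\otimes M)$. The inequality is strict for at most $\rk\ca F$ choices of $M$.
\end{lemma}

\subsection{Koszul modules}
For a vector space or vector bundle $V$ of rank $p$, put
\[
U(V)=\Sym^{p-3}V^\vee,\qquad
\Omega(V)=\ker\big(V^\vee\otimes\Sym^{p-2}V^\vee\to\Sym^{p-1}V^\vee\big).
\]
These have ranks $u$ and $(2p-3)u$. A linear map $w\colon K\to\bigwedge^2V^\vee$ induces
\[
\delta_w\colon K\otimes U(V)\to\Omega(V)
\]
through the rule $(\alpha\wedge\beta)\otimes F\mapsto\alpha\otimes\beta F-\beta\otimes\alpha F$. We call $w$ \emph{non-resonant} if no two-dimensional subspace of $V$ is isotropic for all the forms in $w(K)$.

\begin{theorem}[{\cite[Theorem 1.3]{AFPRW}}]\label{thm:AFPRW}
If $w$ is non-resonant then $\delta_w$ is surjective. In particular, if also $\dim K=2p-3$, then $\delta_w$ is an isomorphism.
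\end{theorem}

We need the kernel when there is one more form.

\begin{lemma}\label{lem:corank}
Let $\ca V$ and $\ca K$ be bundles of ranks $p$ and $2p-2$ on a variety, and let $w\colon\ca K\to\bigwedge^2\ca V^\vee$ be non-resonant at every point. Then $\ker\delta_w$ is the tensor product of $U(\ca V)^\vee$ with a line bundle.
\end{lemma}

\begin{proof}
Let $f$ be the projection from the Grassmannian of rank two subbundles $\ca S\subset\ca V$. Put $\ca O(1)=\det\ca S^\vee$ and $\ca E=\Sym^{p-3}\ca S^\vee$. The map $f^*\ca K\to\ca O(1)$ is surjective, so we have an exact Koszul complex with terms $\bigwedge^if^*\ca K\otimes\ca E(1-i)$, for $0\le i\le2p-2$.

By Bott's theorem, $Rf_*\ca E(1)=\Omega(\ca V)$ and $Rf_*\ca E=U(\ca V)$. The induced map between the terms $i=1$ and $i=0$ is a non-zero multiple of $\delta_w$, by Pieri's rule. Also $Rf_*\ca E(-k)=0$ for $1\le k\le2p-4$, because the sequence
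\[
(2p-4-k,\ p-2-k,\ p-3,\dots,1,0)
\]
then has a repeated entry. Hence $\ker\delta_w\cong\det\ca K\otimes R^{2p-4}f_*\ca E(3-2p)$. Finally $\ca E^\vee=\ca E(3-p)$, and the relative canonical bundle is $\ca O(-p)$ up to a pullback. Relative duality gives the result.
\end{proof}

\section{Koszul bundles and secant curves}\label{sec:bundles}

In this section we define Koszul bundles, identify their sections with syzygies of secant curves, and bound the number of those syzygies.

\subsection{Koszul data}
\begin{definition}
A \emph{Koszul datum} on a curve $B$ of genus one consists of a stable bundle $\ca V$ of rank $p$ and degree $-1$, a semistable bundle $\ca K$ of rank $n$ and degree $0$, and a map $w\colon\ca K\to\bigwedge^2\ca V^\vee$. Its \emph{Koszul bundle} is $\ca Z=\ker\delta_w$. Its \emph{defect} is the minimum of $h^0(\ca Z\otimes M)$ over $M\in\Pic^1(B)$.
\end{definition}

For $M\in\Pic^1(B)$, the bundles $\ca K\otimes U(\ca V)\otimes M$ and $\Omega(\ca V)\otimes M$ are semistable of slopes $(2p-3)/p$ and $(2p-1)/p$. They have ranks $(2p-1)u$ and $(2p-3)u$, so they have the same degree. Thus $H^0(\ca Z\otimes M)$ is the kernel of a map
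\begin{equation}\label{eq:square}
H^0(\ca K\otimes U(\ca V)\otimes M)\to H^0(\Omega(\ca V)\otimes M)
\end{equation}
between spaces of equal dimension. These spaces form vector bundles in families, so the defect is upper semicontinuous.

\begin{lemma}\label{lem:defect}
The defect is zero if and only if $\delta_w$ is surjective and $\ca Z$ is semistable. In that case $\ca Z$ has rank $2u$ and slope $-1$.
\end{lemma}

\begin{proof}
If $\delta_w$ is surjective then $\ca Z\otimes M$ has rank $2u$ and degree $0$. By Lemma~\ref{lem:atiyah}, it is then semistable exactly when the defect vanishes. If the defect vanishes then \eqref{eq:square} is bijective for some $M$. As $\Omega(\ca V)\otimes M$ is globally generated, $\delta_w$ is surjective.
\end{proof}

The condition that $\delta_w$ be surjective with semistable kernel makes sense for bundles of any degrees. It is unaffected by pullback along an isogeny, and by \emph{twisting}, that is, replacing $(\ca V,\ca K)$ by $(\ca V\otimes\Lambda,\ca K\otimes\Lambda^{-2})$ for a line bundle $\Lambda$.

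\subsection{The datum of a secant curve}
Let $E$ be an elliptic curve with origin $o$, and let $\pi\colon E^{(p)}\to B=\Pic^p(E)$ be the Abel map of the symmetric product. For $x\in E$, let $X_x\subset E^{(p)}$ be the locus of divisors containing $x$. Put $\ca O(1)=\ca O(X_o)$ and $\ca V=(\pi_*\ca O(1))^\vee$. Then $E^{(p)}$ is the bundle of lines in $\ca V$, and $\ca V$ is stable of rank $p$ and degree $-1$ \cite{Atiyah,CC}.

For $\xi\in\Pic^0(E)$, the bundle $\xi^{\boxtimes p}$ descends to a line bundle $\hat\xi$ on $B$, and $\xi\mapsto\hat\xi$ is an isomorphism $\Pic^0(E)\to\Pic^0(B)$. With $\xi_x=\ca O(x-o)$, the divisor $X_x$ is cut out by a section $\ev_x$ of $\ca V^\vee\otimes\hat\xi_x$, which on each fibre is evaluation at $x$.

\begin{definition}
The \emph{secant datum} of $(x_j,y_j)_{j=1}^n\in E^{2n}$ consists of $\ca V$, the sum $\ca K$ of the line bundles $\ca K_j=(\hat\xi_{x_j}\otimes\hat\xi_{y_j})^{-1}$, and the maps $w_j=\ev_{x_j}\wedge\ev_{y_j}$.
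\end{definition}

Let $L_0$ be a line bundle of degree $n$ on $E$, and let $N$ be the determinant of the associated tautological bundle on $E^{(p)}$. Sections of $N$ are alternating sections of $L_0^{\boxtimes p}$, so $H^0(N)=\bigwedge^pH^0(L_0)$ \cite{Voisin,EL}. The bundle $N$ is the product of the symmetric descent of $L_0^{\boxtimes p}$ with $\omega_{E^{(p)}}=\ca O(-p)\otimes\pi^*\det\ca V^\vee$. Hence
\[
N=\ca O(p-1)\otimes\pi^*M(L_0)
\]
with $M(L_0)$ of degree $1$. We have $M(L_0\otimes\xi)=M(L_0)\otimes\hat\xi$, so $L_0\mapsto M(L_0)$ is a bijection $\Pic^n(E)\to\Pic^1(B)$.

\begin{proposition}\label{prop:secant}
Let $(Y,L)$ be a secant curve, whose lines $\ell_j$ are attached at distinct points $x_j,y_j\in E$. Let $\ca Z$ be the Koszul bundle of its secant datum. Then $L$ satisfies the hypotheses of Section~\ref{sec:koszul}, and
\[
b(Y,L)=h^0\big(\ca Z\otimes M(L|_E)\big).
\]
\end{proposition}

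\begin{proof}
Put $L_0=L|_E$. For both $L$ and $\omega_Y\otimes L$, the kernel of restriction to $E$ is $\bigoplus_j\ca O_{\ell_j}(-1)$, which has no cohomology. So $H^1(L)=0$, and sections of these two bundles are identified with sections of their restrictions to $E$. Since $L_0$ is very ample, $L$ is globally generated.

Choose a basis $\omega_0,\dots,\omega_n$ of $H^0(\omega_Y)$ such that, on $E$, the form $\omega_0$ is holomorphic and $\omega_j$ has poles only at $x_j$ and $y_j$, with residues $1$ and $-1$. Let $\tilde\omega_j$ be the form on $E^{(p)}$ induced by $\sum_i\operatorname{pr}_i^*\omega_j$. Regard $G_j\in\bigwedge^pH^0(L_0)$ as an alternating section on $E^p$. Then $\sum_jG_j\otimes\omega_j$ lies in the kernel \eqref{eq:b} exactly when $\sum_jG_j\operatorname{pr}_i^*\omega_j=0$ for one, and hence every, $i$. This is equivalent to
\begin{equation}\label{eq:forms}
\sum_{j=0}^nG_j\,\tilde\omega_j=0\quad\text{on }E^{(p)}.
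\end{equation}

For $j\ge1$ the form $\tilde\omega_j$ has logarithmic poles exactly along $X_{x_j}$ and $X_{y_j}$. These $2n$ divisors are irreducible and distinct. Taking residues in \eqref{eq:forms} therefore gives $G_j=\ev_{x_j}\ev_{y_j}F_j$, with
\[
F_j\in H^0\big(N(-X_{x_j}-X_{y_j})\big)=H^0\big(\ca K_j\otimes U(\ca V)\otimes M(L_0)\big).
\]
For any such $F_j$, the sum $\sum_{j\ge1}G_j\tilde\omega_j$ is a holomorphic $N$-valued form. As $\tilde\omega_0$ generates $\pi^*\Omega^1_B$, equation \eqref{eq:forms} has a solution $G_0$ exactly when this sum vanishes on the fibres of $\pi$, and the solution is then unique. The fibres are projective spaces, so on them $\tilde\omega_j=d\log(\ev_{x_j}/\ev_{y_j})$. The condition becomes
\[
\sum_{j\ge1}F_j\,(\ev_{y_j}d\ev_{x_j}-\ev_{x_j}d\ev_{y_j})=0,
\]
which says that $(F_j)$ is killed by $\delta_w$.
\end{proof}

\subsection{The defect of a general secant datum}
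Fix $E$, and let $\rho(E)$ be the defect at a general point of $E^{2n}$. By semicontinuity it is the smallest defect of any secant datum on $E$.

\begin{lemma}\label{lem:bound}
For a general secant datum, $\delta_w$ is surjective, so $\rk\ca Z=2u$. Moreover $\rho(E)\le\binom{2p-3}{p}$.
\end{lemma}

\begin{proof}
No pencil on $E$ is isotropic for $\ev_x\wedge\ev_y$ for all $(x,y)$. So a general such form does not vanish identically on any component of a given closed subset of the Grassmannian of pencils in $\ca V$. This Grassmannian has dimension $2p-3$. It follows that $w_1,\dots,w_{2p-2}$ are non-resonant at every point of $B$. By Theorem~\ref{thm:AFPRW}, $\delta_w$ is surjective, and there is an exact sequence
\[
0\to\ca Z_0\to\ca Z\to\ca K_n\otimes U(\ca V)\to0,
\]
where $\ca Z_0$ is the kernel for the first $2p-2$ forms. It is semistable by Lemma~\ref{lem:corank}. After tensoring with $M\in\Pic^1(B)$, the middle term has degree $0$ and the last has degree $u(2p-3)/p=\binom{2p-3}{p}$. So the first has negative degree and no sections, and the bound follows.
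\end{proof}

\begin{lemma}\label{lem:divisible}
The integer $\rho(E)$ is divisible by $n$.
\end{lemma}

\begin{proof}
Over a dense open subset of $E^{2n}$ the bundles $\ca Z^+$ form a family. By Lemma~\ref{lem:atiyah}, taking the determinant of $\ca Z^+\otimes M(L_0)$ gives a rational map
\[
\psi\colon E^{2n}\times\Pic^n(E)\dashrightarrow\Pic^{\rho(E)}(B).
\]
The source is smooth and the target is a curve of genus one, so $\psi$ is a morphism.

The bundle $\ca Z\otimes M(L_0)$ is the kernel of the map
\[
\bigoplus_j\pi_*N(-X_{x_j}-X_{y_j})\to\pi_*(N\otimes\Omega^1_\pi)
\]
given by the $\tilde\omega_j$. This description involves neither the origin nor the numbering of the lines. So $\psi$ is equivariant for translations of $E$ and invariant under renumbering.

Let $e\in E$ have order $n$, and take $x_j=x+je$, $y_j=y+je$ and any $L_0$. Translation by $e$ fixes this point up to renumbering. It acts on $B$ as translation by $pe$, which has order $n$ because $p$ and $n$ are coprime. So some line bundle of degree $\rho(E)$ on $B$ is invariant under a translation of order $n$. This forces $n\mid\rho(E)$.
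\end{proof}

\section{Degenerating roots of the trivial bundle}

\subsection{Limit roots on a secant curve}
Let $Y=E\cup\ell_1\cup\dots\cup\ell_n$ be as above. The divisor $D$ in the next proof corresponds to a piecewise linear function on the tropicalisation of $Y$, with slopes $a_j$ and $r-a_j$ on the two edges leading to $\ell_j$.

\begin{lemma}\label{lem:roots}
Let $a_1,\dots,a_n$ be integers with $0<a_j<r$ and $a_1=1$. There is a smoothing $\ca Y$ of $Y$ over $\bb C[[\varpi]]$, and a line bundle $\eta$ on $\ca Y$, such that
\begin{enumerate}
\item $\eta$ has order exactly $r$ on the generic fibre;
\item $\eta$ has degree $1$ on every $\ell_j$;
\item $\eta^{\otimes r}|_E=\ca O_E\big(-\sum_j(a_jx_j+(r-a_j)y_j)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a projective smoothing with local equations $vv'=\varpi^{r-a_j}$ at $x_j$ and $vv'=\varpi^{a_j}$ at $y_j$, where $v$ restricts to a coordinate on $E$. The divisor $D=\sum_ja_j(r-a_j)\ell_j$ is cut out by $v^{a_j}$ at $x_j$ and by $v^{r-a_j}$ at $y_j$, so it is Cartier. The bundle $\ca O(-D)$ has degree $r$ on each $\ell_j$, and restricts on $E$ to the right side of (3).

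This multidegree is divisible by $r$, and the generalised jacobian of $Y$ is divisible. So $\ca O(-D)|_Y$ has an $r$th root. Multiplication by $r$ is \'etale on the relative Picard space, so the root extends to a line bundle $\eta$ with $\eta^{\otimes r}\cong\ca O(-D)$. This gives (2) and (3), and shows that $\eta$ is $r$-torsion on the generic fibre.

Suppose $\eta^{\otimes d}$ is trivial on the generic fibre. Then $\eta^{\otimes d}\cong\ca O(-D')$ for a vertical Cartier divisor $D'$, which we may assume does not involve $E$. It follows that $rD'=dD$. So the coefficient of $\ell_1$ in $D'$ is $d(r-1)/r$. It must be a multiple of $r-1$, as $D'$ is Cartier at $x_1$. Hence $r\mid d$.
\end{proof}

\subsection{Counting limit roots}
\begin{proposition}\label{prop:count}
For every elliptic curve $E$ and every $r\ge3$, a general point $(C,\eta)$ of $\ca R_{g,r}$ has $b(C,\omega_C\otimes\eta)\le\rho(E)$.
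\end{proposition}

\begin{proof}
Take general points $x_j,y_j\in E$. Put $a_1=1$, and choose $a_j\in\{1,2\}$ for each $j\ge2$; this is allowed since $r\ge3$. For each of these $2^{2p-2}$ choices, take $\eta$ from Lemma~\ref{lem:roots} and put $L=\omega_Y\otimes\eta|_Y$. Then $(Y,L)$ is a secant curve, and
\[
L^{\otimes r}|_E=\ca O_E\Big(\sum_j\big((r-a_j)x_j+a_jy_j\big)\Big).
\]
As the points are general, different choices give different bundles $L|_E$, and hence different $M(L|_E)$.

The Koszul bundle $\ca Z$ is the same for all these choices. By Lemma~\ref{lem:bound} it has rank $2u\le2^{2p-3}$. So by Lemma~\ref{lem:atiyah} some choice has $h^0(\ca Z\otimes M(L|_E))=\rho(E)$, and then $b(Y,L)=\rho(E)$ by Proposition~\ref{prop:secant}. By semicontinuity, the generic fibre of the corresponding smoothing is a point of $\ca R_{g,r}$ with $b\le\rho(E)$. Finally $\ca R_{g,r}$ is irreducible, because the symplectic group is transitive on elements of order $r$ in $(\bb Z/r)^{2g}$.
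\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Let $E$ be the elliptic component of $Y$. Proposition~\ref{prop:secant} gives $\rho(E)\le b(Y,L_Y)$. Now apply Lemma~\ref{lem:divisible} and Proposition~\ref{prop:count}.
\end{proof}

\subsection{Examples}
\begin{corollary}\label{cor:small}
The Prym--Green conjecture holds in genus $6$ and $8$ at every level $r\ge3$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:bound} and~\ref{lem:divisible}, for $g=6$ the integer $\rho(E)$ is a multiple of $5$ and at most $1$. For $g=8$ it is a multiple of $7$ and at most $5$. Apply Proposition~\ref{prop:count}.
\end{proof}

Since the conjecture fails for $(g,r)=(8,2)$ \cite{CFVV}, the hypothesis $r\ge3$ in Theorem~\ref{thm:levels} cannot be dropped.

\section{Semistability for general forms}

In this section we prove Theorem~\ref{thm:general}. The main work is to construct one Koszul datum of defect zero.

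\subsection{A Wronskian on theta functions}
Fix $q\in\bb C^\times$, not a root of unity, and let $0<|s|<1$. For $i\in\bb Z/p$ and $c\in\bb Z/2p$, define
\[
\theta_i(z)=\sum_{k\equiv i\ (p)}s^{2k^2}z^k,\qquad
\Theta_c(z)=\sum_{e\equiv c\ (2p)}s^{e^2}z^e .
\]
Let $V$ and $W$ be their spans. They are the spaces of sections of a line bundle of degree $p$ on $E=\bb C^\times/s^{4p\bb Z}$ and of its square. We have an alternating map
\[
\beta\colon V\times V\to W,\qquad\beta(f,h)(z)=f(qz)h(z/q)-f(z/q)h(qz).
\]
Let $w\colon W^\vee\to\bigwedge^2V^\vee$ be its transpose.

Let $\epsilon$ be a primitive $p$th root of unity. Define $Tf(z)=f(\epsilon z)$ on both spaces. Define $Sf(z)=s^2zf(s^4z)$ on $V$ and $Sf(z)=s^4z^2f(s^4z)$ on $W$. Then
\[
T\theta_i=\epsilon^i\theta_i,\qquad S\theta_i=\theta_{i+1},\qquad
T\Theta_c=\epsilon^c\Theta_c,\qquad S\Theta_c=\Theta_{c+2}.
\]
These operators generate a Heisenberg group $\ca H$ of order $p^3$, for which $\beta$ is equivariant. Its centre $\mu_p$ acts with weight $1$ on $V$ and weight $2$ on $W$.

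Put $U=U(V)$ and $Z=\ker\big(\delta_w\colon W^\vee\otimes U\to\Omega(V)\big)$. We view elements of $Z$ as linear maps $W\to U$.

\begin{lemma}\label{lem:plane}
For all sufficiently small $s\ne0$, the map $\delta_w$ is surjective, and for every $j\in\bb Z$ the map
\[
Z\to U^3,\qquad\zeta\mapsto\big(\zeta(\Theta_{2j}),\zeta(\Theta_{2j+1}),\zeta(\Theta_{2j+2})\big)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Using $S$, we may assume $j=-1$. Let $K\subset W^\vee$ be the annihilator of $\Theta_{-2},\Theta_{-1},\Theta_0$. It has dimension $2p-3$, and is spanned by the coefficients of $z,z^2,\dots,z^{2p-3}$. If $w|_K$ is non-resonant, then Theorem~\ref{thm:AFPRW} says that $K\otimes U\to\Omega(V)$ is an isomorphism. Then $Z$ maps isomorphically onto $(W^\vee/K)\otimes U$, as required.

To check non-resonance, substitute $s^{-2(p-1)}z$ for $z$. This commutes with $\beta$ and only rescales coefficients. Afterwards $V$ has the basis
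\[
v_i(z)=\sum_{k\equiv i\ (p)}s^{2(k-i)(k+i-p+1)}z^k,\qquad0\le i\le p-1.
\]
The exponent of $s$ is positive unless $k=i$. So in this basis our $2p-3$ forms extend holomorphically to $s=0$, where $v_i=z^i$. Non-resonance is an open condition, and it suffices to check it at $s=0$.

A two-dimensional space of polynomials of degree at most $p-1$ has a basis $f,h$ of monic polynomials of degrees $k>l$. Then $1\le k+l\le2p-3$, and the coefficient of $z^{k+l}$ in $\beta(f,h)$ is $q^{k-l}-q^{l-k}\ne0$.
\end{proof}

From now on $s$ is small enough for Lemma~\ref{lem:plane} to hold, and for $q^2$ to be non-trivial in $E$.

\subsection{A moving hyperplane}
Let $0<|t|<1$ be a second parameter, independent of $s$, and put $B_t=\bb C^\times/t^{4p\bb Z}$. Consider
\[
\sigma(b)=\sum_{c\in\bb Z}t^{c^2}b^c\,\Theta_c\in W,\qquad b\in\bb C^\times .
\]
Its $2p$ coordinates form a basis for the sections of a line bundle $P$ of degree $2p$ on $B_t$. So $\sigma$ defines a surjection $W^\vee\otimes\ca O\to P$. Its kernel $\ca K_t$ has rank $n$ and degree $-2p$. As the kernel bundle of a complete linear system, it is semistable \cite[Theorem 1.2]{Butler}. Let $w_t\colon\ca K_t\to\bigwedge^2V^\vee\otimes\ca O$ be the restriction of $w$. Then
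\begin{equation}\label{eq:Zt}
\ca Z_t:=\ker\delta_{w_t}=\ker\big(Z\otimes\ca O\to U\otimes P\big),
\end{equation}
where the last map is $\zeta\mapsto\zeta(\sigma)$. Since $\delta_w$ is surjective, this map has the same cokernel as $\delta_{w_t}$.

For $\lambda\in\bb C^\times$, the series $\sum_jt^{2j^2+2j}\lambda^jb^j\gamma_j$, with $(\gamma_j)$ a $p$-periodic sequence of complex numbers, are the sections of a line bundle $M_\lambda$ of degree $p$ on $B_t$. So a section of $Z\otimes M_\lambda$ is given by a $p$-periodic sequence $(\zeta_j)$ in $Z$. The coefficient of $b^m$ in its image in $U\otimes P\otimes M_\lambda$ is
\[
\sum_{j\in\bb Z}t^{(m-j)^2+2j^2+2j}\lambda^j\,\zeta_j(\Theta_{m-j}).
\]
The exponent of $t$ differs from $(m-1-3j)^2/3$ by a quantity independent of $j$, and so is the residue of $(m-1-3j)^2$ modulo $3$. Thus, up to a power of $t$, this coefficient equals
\begin{equation}\label{eq:Xm}
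R_m=\sum_{j\in\bb Z}t^{\lfloor(m-1-3j)^2/3\rfloor}\lambda^j\,\zeta_j(\Theta_{m-j}).
\end{equation}

\begin{definition}\label{def:Delta}
Choose bases of $Z$ and $U$. We define $\Delta_{q,\lambda,s}(t)$ to be the determinant of
\[
Z^p\to U^{3p},\qquad(\zeta_0,\dots,\zeta_{p-1})\mapsto(R_0,\dots,R_{3p-1}).
\]
\end{definition}

Both spaces have dimension $3pu$, by Lemma~\ref{lem:plane}.

\begin{proposition}\label{prop:Delta}
The function $\Delta_{q,\lambda,s}$ is holomorphic on $|t|<1$, and $\Delta_{q,\lambda,s}(0)\ne0$. If $t\ne0$ and $\Delta_{q,\lambda,s}(t)\ne0$, then $\delta_{w_t}$ is surjective and $\ca Z_t$ is semistable.
\end{proposition}

\begin{proof}
The series \eqref{eq:Xm} converge for $|t|<1$. At $t=0$ only the term with $|m-1-3j|\le1$ survives, so
\[
R_{3j+i}=\lambda^j\,\zeta_j(\Theta_{2j+i})\qquad\text{for }i=0,1,2.
\]
The matrix is block diagonal, and its blocks are invertible by Lemma~\ref{lem:plane}.

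Now suppose $t\ne0$ and $\Delta_{q,\lambda,s}(t)\ne0$. The map
\[
Z\otimes H^0(M_\lambda)\to U\otimes H^0(P\otimes M_\lambda)
\]
is then injective, and so bijective by dimension. As $P\otimes M_\lambda$ is globally generated, the map in \eqref{eq:Zt} is surjective. Hence $\delta_{w_t}$ is surjective, and $\ca Z_t\otimes M_\lambda$ has degree $0$ and no sections. A subbundle of positive degree would have a section, so $\ca Z_t$ is semistable.
\end{proof}

\subsection{Descent}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $t\ne0$ with $\Delta_{q,\lambda,s}(t)\ne0$. Let $\ca H$ act on $B_t$ by $T(b)=\epsilon b$ and $S(b)=t^{-4}b$. This identifies $\ca H/\mu_p$ with the group of translations by $B_t[p]$. We have
\[
\sigma(\epsilon b)=T\sigma(b),\qquad\sigma(t^{-4}b)=t^{-4}b^2\,S\sigma(b).
\]
So $\ca K_t$ and $w_t$ are $\ca H$-equivariant, and the centre acts on $\ca K_t$ with weight $-2$. In the same way, $\sum_kt^{2k^2}b^k\theta_k$ spans an equivariant line subbundle $\Lambda\subset V\otimes\ca O$, of degree $-p$ and weight $1$.

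The centre acts trivially on $V\otimes\Lambda^{-1}$ and $\ca K_t\otimes\Lambda^2$, so they descend, together with $w_t$, to $B_t/B_t[p]$. The descended bundles are semistable, of slopes
\[
\frac{p}{p^2}=\frac1p\qquad\text{and}\qquad\frac1{p^2}\Big(-\frac{2p}n-2p\Big)=-\frac4n .
\]
Pull them back along an isogeny of degree $n$, so that the slopes become $2-1/p$ and $-4$. Then twist by a line bundle of degree $-2$, so that they become $-1/p$ and $0$. The first bundle has coprime rank and degree, so it is stable, and we have obtained a Koszul datum. Its defect is zero by Proposition~\ref{prop:Delta}, Lemma~\ref{lem:defect} and the paragraph following that lemma.

On a fixed elliptic curve, the semistable bundles of given rank and degree form a smooth irreducible stack. The maps $w$ form a vector bundle over the stack of pairs $(\ca V,\ca K)$, as $\ca K^\vee\otimes\bigwedge^2\ca V^\vee$ is semistable of positive slope. So the stack of Koszul data is smooth over $\ca M_{1,1}$, with irreducible fibres. The locus of defect zero is open and non-empty, hence dense in all but finitely many fibres. A general semistable bundle of degree $0$ is a sum of line bundles, and any two choices of $\ca V$ differ by a twist. Lemma~\ref{lem:defect} now gives the theorem.
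\end{proof}

\section{A determinant for the conjecture}

We finish by locating a secant datum in the family above.

\begin{lemma}\label{lem:product}
If $t=s^n$, then
\[
\sigma(b)(z)=\Big(\sum_{k\in\bb Z}s^{2pnk^2}(z^n/b)^k\Big)\Big(\sum_{l\in\bb Z}s^{2pl^2}(zb)^l\Big).
\]
\end{lemma}

\begin{proof}
Put $e=nk+l$ and $c=l-k$. As $(k,l)$ runs over $\bb Z^2$, the pair $(e,c)$ runs over all pairs congruent modulo $2p$. Moreover $2p(nk^2+l^2)=e^2+nc^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The first assertion is part of Proposition~\ref{prop:Delta}. Put $t=s^n$, and suppose $\Delta_{q,\lambda,s}(t)\ne0$. Let $z_1,\dots,z_n$ be the solutions of $z^n=-s^{2pn}$. They give distinct points of $E=\bb C^\times/s^{4p\bb Z}$. We claim that the secant datum of the points $x_j=qz_j$, $y_j=z_j/q$ has defect zero. This gives $\rho(E)=0$, and the theorem then follows from Proposition~\ref{prop:count}.

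The map $a\mapsto a^n$ is an isogeny $E\to B_t$. By Lemma~\ref{lem:product}, the function $\sigma(a^n)$ vanishes at the $n$ points $az_j$. These points impose independent conditions on $W$. So the pullback of $\ca K_t$ to $E$ is the direct sum of the line bundles $\ca E_j\subset W^\vee\otimes\ca O$ spanned by evaluation at $az_j$. The map $w$ sends this evaluation to the form
\begin{equation}\label{eq:form}
(f,h)\mapsto f(ax_j)h(ay_j)-f(ay_j)h(ax_j).
\end{equation}
This form is non-zero for every $a$, since $V$ is very ample and $x_j\ne y_j$.

On the other hand, the map $E\times\bb P(V)\to E^{(p)}$ sending $(a,f)$ to the translate of $\operatorname{div}f$ by $a^{-1}$ covers an \'etale map $\nu\colon E\to\Pic^p(E)$, and is an isomorphism on fibres. So after a twist $\nu^*\ca V=V\otimes\ca O$. The divisor $X_x$ pulls back to the locus $f(ax)=0$. Hence $\nu^*\ca K_j$ becomes the line subbundle of $\bigwedge^2V^\vee\otimes\ca O$ spanned by \eqref{eq:form}, which $w$ identifies with $\ca E_j$.

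Thus the secant datum and $(V\otimes\ca O,\ca K_t,w_t)$ have the same pullback to $E$, up to a twist. The claim follows from Proposition~\ref{prop:Delta} and Lemma~\ref{lem:defect}.
\end{proof}

\begin{remark}
For each admissible $s$, the zeros of $\Delta_{q,\lambda,s}$ form a discrete subset of the punctured disc. We do not know how to show that $s^{g-1}$ avoids them. The proof of Proposition~\ref{prop:Delta} needs $t$ to be small in terms of the inverses of the isomorphisms in Lemma~\ref{lem:plane}. These depend on $s$, and we have no estimate for them that reaches $t=s^{g-1}$.
\end{remark}

\end{document}
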